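# A short proof of the non-existence of passage-time moments for the exclusion-voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete-time mixture of the voter model and the exclusion process on $\mathbb Z$, and the time $\tau$ that it takes to reach a Heaviside configuration. The main theorem of MacPhee, Menshikov, Volkov and Wade (*Bernoulli* **16** (2010) 1312–1342) says that $\tau$ has no moment of order $1+\varepsilon$ when voter moves are sufficiently rare. We give a short, self-contained proof that uses only a one-step drift computation and Fubini's theorem. It shows, on the same parameter range, that the mean of $\tau$ is already infinite, as conjectured by Belitsky *et al.* A brief further argument lowers the exponent in the other non-existence theorem of MacPhee *et al.* from $2+\varepsilon$ to $3/2$.

## 1. Introduction

In the *exclusion-voter* model of Belitsky *et al.* [1], every site of $\mathbb Z$ carries a $0$ or a $1$. Neighbours that disagree either exchange their labels or come to agree. See [4] for background on these two mechanisms. Starting with $1$'s far to the left and $0$'s far to the right, one asks which moments exist for the *relaxation time* $\tau$, the time needed to reach a translate of $\ldots111000\ldots$.

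The natural measure of disorder is the number $f$ of inversions, that is, of ways to choose a $0$ and a $1$ somewhere to its right. It was used by Cox and Durrett [2], and later in [1] and by Sturm and Swart [8], to prove positive recurrence. Its drift was computed in [1]. When exclusion pushes the $1$'s to the right and voter moves are rare, the drift is positive. If $f$ had bounded jumps, it would follow by optional stopping that $\mathbb E[\tau]=\infty$; see [7] for non-ergodicity criteria based on drifts. The obstacle is that a single voter move can change $f$ by an arbitrarily large amount.

MacPhee *et al.* [5] approach this obstacle by a method in the spirit of Lamperti [3]. They inscribe a large rectangle in a diagram of the configuration, colour the corresponding particles, and compare the coloured system with a reflected copy of the model. A second Lyapunov function and two maximal inequalities are then used to bound $\tau$ from below in probability, and a uniform integrability argument concludes. We know of no other earlier proof of their result.

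None of these steps is needed here. We write $f=\sum_x d_x$, where $d_x$ is the smaller of the number of $0$'s to the left of a fixed location $x$ and the number of $1$'s to its right. Each $d_x$ jumps by at most $1$, so optional stopping applies to it. One move may change many of the $d_x$, but their *drifts* have total absolute value at most $3/2$. We may therefore stop first and sum over $x$ afterwards.

Several ingredients are known. The $d_x$ are the diagonal lengths of the staircase in [5], a form of the usual growth picture of the exclusion process (cf. [6]). The random walk $M$ below is the weighted midpoint used by Sun, Swart and Yu [10]. The closest relative of our key identity, Lemma 2, is their equilibrium equation [9, Proposition 3.7], which says that the drift of $f$ has mean zero for a stationary long-range voter interface. Our proofs do not rely on any result from these papers.

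## 2. Definitions and statement of results

Let $\mathcal D$ be the set of $S\in\{0,1\}^{\mathbb Z}$ such that $S(-y)=1$ and $S(y)=0$ for all sufficiently large $y$. By *pair $x$* we mean the sites $(x,x+1)$; it is *unlike* if it reads $10$ or $01$. Write $K(S)$ for the number of unlike pairs, which is finite and odd. Let $\mathcal D_0:=\{S: K(S)=1\}$ be the set of Heaviside configurations.

Fix $\beta,p\in[0,1]$. One step of the Markov chain $(\xi_t)_{t\ge0}$ on $\mathcal D$ selects an unlike pair uniformly at random and updates it as follows.

- With probability $\beta$, the pair becomes $00$ or $11$, with equal chances (a *voter move*).
- With probability $1-\beta$, a swap is attempted (an *exclusion move*). A pair $01$ becomes $10$ with probability $p$, and a pair $10$ becomes $01$ with probability $1-p$. A failed attempt changes nothing.

Set $\tau:=\min\{t\ge1:\xi_t\in\mathcal D_0\}$, with $\min\varnothing=\infty$, and write $\mathbb P_S$ and $\mathbb E_S$ for probability and expectation when $\xi_0=S$. In [5], translates of a configuration are identified. We keep them distinct, so that fixed locations make sense; this does not affect the law of $\tau$.

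The statements that we reprove are Theorems 2 and 3 of [5].

**Theorem 1** (MacPhee *et al.*). *Let $S\in\mathcal D\setminus\mathcal D_0$ and $\varepsilon>0$.*

(i) *If $p<1/2$ and $\beta\le\beta_1(p):=(1-2p)/(2-2p)$, then $\mathbb E_S[\tau^{1+\varepsilon}]=\infty$.*

(ii) *If $p\le1/2$ and $\beta\in[0,1]$, then $\mathbb E_S[\tau^{2+\varepsilon}]=\infty$.*

Since $\tau\ge1$, part (i) follows from our first result. This result also proves Conjecture 7.1 of [1], restated as Conjecture 1 in [5].

**Theorem 2.** *Suppose that $p<1/2$ and $\beta\le\beta_1(p)$. Then $\mathbb E_S[\tau]=\infty$ for every $S\in\mathcal D\setminus\mathcal D_0$.*

Part (ii) follows from our second result, as does Conjecture 2 of [5], which predicts that moments of order $(3/2)+\varepsilon$ are infinite.

**Theorem 3.** *Suppose that $p\le1/2$ and $\beta\in[0,1]$. Then $\mathbb E_S[\tau^{3/2}]=\infty$ for every $S\in\mathcal D\setminus\mathcal D_0$.*

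Like Theorem 1, these are statements about discrete time. The continuous-time model runs faster when $K$ is large, and we make no claim about the continuous-time Conjecture 1.1 of [1].

Section 3 contains the drift computation, from which Theorem 2 is deduced in Section 4. Section 5 is needed only for Theorem 3.

## 3. Preliminaries

### 3.1. Configurations seen from a fixed location

For $S\in\mathcal D$ and $x\in\mathbb Z$, define
$$
R_x:=\#\{y\le x:S(y)=0\},\qquad T_x:=\#\{y>x:S(y)=1\},\qquad s_x:=S(x)-S(x+1).
$$
Thus $s_x=1$ if pair $x$ reads $10$, and $s_x=-1$ if it reads $01$. Also,
$$
\sum_x s_x=1,\qquad \sum_x|s_x|=K. \tag{1}
$$
The following table lists the change in $(R_x,T_x)$ caused by each possible move.

| Selected pair | Becomes $00$ | Becomes $11$ | Is swapped |
|---|---|---|---|
| pair $y$, with $y<x$ | $(+1,0)$ | $(-1,0)$ | $(0,0)$ |
| pair $y$, with $y>x$ | $(0,-1)$ | $(0,+1)$ | $(0,0)$ |
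| pair $x$, reading $10$ | $(+1,0)$ | $(0,+1)$ | $(+1,+1)$ |
| pair $x$, reading $01$ | $(0,-1)$ | $(-1,0)$ | $(-1,-1)$ |

Increasing $x$ by $1$ decreases $T_x-R_x$ by exactly $1$. Hence there is an integer $M=M(S)$ such that
$$
T_x-R_x=M-x\qquad\text{for all }x.
$$
By the table, $M$ decreases by $1$ when a pair becomes $00$, increases by $1$ when a pair becomes $11$, and is unchanged by swaps. So, from any configuration, $M$ jumps by $+1$ or $-1$ with probability $\beta/2$ each, and otherwise stays put.

### 3.2. A Lyapunov function lemma

Define
$$
d_x:=\min\{R_x,T_x\}=T_x-(M-x)^+,\qquad f:=\sum_x d_x .
$$
The sum has finitely many non-zero terms. Every $d_x$ vanishes on $\mathcal D_0$. Off $\mathcal D_0$, some pair $x$ reads $01$, so $f\ge d_x\ge1$. By the table, one step changes each $d_x$ by at most $1$.

For a function $h$ on $\mathcal D$, denote its drift by $Dh(S):=\mathbb E_S[h(\xi_1)]-h(S)$. Set
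$$
a:=(1-\beta)\left(\tfrac12-p\right),\qquad \kappa:=\tfrac\beta2-a=\tfrac12-(1-\beta)(1-p).
$$

**Lemma 1.** *For all $\beta,p\in[0,1]$ and every configuration,*
$$
\sum_x Dd_x=\frac1{2K}-\kappa\qquad\text{and}\qquad\sum_x|Dd_x|\le\frac32 .
$$

*Proof.* The first two rows of the table contribute nothing to the drift of $T_x$. Given that pair $x$ is selected, the mean change in $T_x$ is
$$
\tfrac\beta2+(1-\beta)(1-p)=\tfrac12+a\quad\text{if }s_x=1,\qquad
-\tfrac\beta2-(1-\beta)p=-\tfrac12+a\quad\text{if }s_x=-1. \tag{2}
$$
Since the jumps of $M$ are symmetric, $(M-x)^+$ has drift $\beta/2$ if $M=x$, and drift $0$ otherwise. Therefore
$$
Dd_x=\frac{\frac12s_x+a|s_x|}{K}-\frac\beta2\,\mathbf 1_{\{M=x\}}.
$$
Both claims follow on summing over $x$, using (1) and $|a|\le1/2$. $\square$

## 4. Non-existence of the first moment

Theorem 2 comes from the following identity.

**Lemma 2.** *Let $\beta,p\in[0,1]$ and $S\in\mathcal D\setminus\mathcal D_0$. If $\mathbb E_S[\tau]<\infty$, then*
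$$
\kappa\,\mathbb E_S[\tau]=f(S)+\mathbb E_S\sum_{t=0}^{\tau-1}\frac1{2K(\xi_t)}. \tag{3}
$$

*Proof.* Fix $x$. Almost surely, $\tau<\infty$ and $d_x(\xi_\tau)=0$, so
$$
-d_x(S)=\sum_{t\ge0}\bigl(d_x(\xi_{t+1})-d_x(\xi_t)\bigr)\mathbf 1_{\{\tau>t\}}.
$$
The absolute values of the terms sum to at most $\tau$, so we may take expectations term by term. The Markov property at time $t$ gives
$$
-d_x(S)=\sum_{t\ge0}\mathbb E_S\bigl[Dd_x(\xi_t)\mathbf 1_{\{\tau>t\}}\bigr]. \tag{4}
$$
By Lemma 1,
$$
\sum_x\sum_{t\ge0}\mathbb E_S\bigl[|Dd_x(\xi_t)|\mathbf 1_{\{\tau>t\}}\bigr]\le\tfrac32\,\mathbb E_S[\tau]<\infty .
$$
Fubini's theorem thus allows us to sum (4) over $x$ inside the expectation. By Lemma 1 again,
$$
-f(S)=\mathbb E_S\sum_{t=0}^{\tau-1}\left(\frac1{2K(\xi_t)}-\kappa\right),
$$
which is (3). $\square$

*Proof of Theorem 2.* The condition $\beta\le\beta_1(p)$ is equivalent to $(1-\beta)(1-p)\ge1/2$, that is, to $\kappa\le0$. If $\mathbb E_S[\tau]$ were finite, the left side of (3) would be at most $0$ and the right side at least $1$. $\square$

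**Remark.** Since $\kappa\le1/2$, Lemma 2 also shows that, for all $\beta$ and $p$,
$$
\mathbb E_S[\tau]\ge2f(S)\qquad(S\in\mathcal D\setminus\mathcal D_0), \tag{5}
$$
the case of an infinite mean being trivial. In the next section, (5) takes the place of Lemma 6 of [5]. That lemma asserts, for $p\le1/2$ and $\beta\in[0,1]$, that there is a $\delta>0$ for which $\mathbb P_S\bigl(\tau\ge\delta f(S)/(1+\log f(S))\bigr)$ is bounded away from $0$, uniformly in $S\notin\mathcal D_0$.

Working with the mean matters, because the bound in probability fails in this generality. Take $\beta=1$ and $S=\ldots111\,0\,1^m\,000\ldots$, so that $f(S)=m$. Until time $\tau$, the length of the finite block of $0$'s is a random walk started at $1$, with steps uniform on $\{-1,0,1\}$. So $\tau$ is stochastically bounded by the almost surely finite time at which such a walk hits $0$, whose law does not depend on $m$. Both parts of Theorem 1 nevertheless hold, by Theorems 2 and 3.

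## 5. Non-existence of the moment of order 3/2

We now use the product $g_x:=R_xT_x$, which also vanishes on $\mathcal D_0$. For a sequence $(u_x)$, write $\Delta u_x:=u_{x+1}-2u_x+u_{x-1}$.

**Lemma 3.** *Suppose that $p\le1/2$. For every configuration and every $x$,*
$$
g_x\le f\qquad\text{and}\qquad Dg_x\ge\frac{\Delta g_x}{2K}.
$$

*Proof.* Call $(y,z)$ an inversion if $y<z$, $S(y)=0$ and $S(z)=1$. A swap $01\mapsto10$ removes exactly one inversion and, by the table, lowers $f$ by exactly $1$. Repeated swaps of this kind end in $\mathcal D_0$, where both quantities vanish. Hence $f$ is the number of inversions. As $g_x$ counts those with $y\le x<z$, we have $g_x\le f$.

For the second claim, checking the two possible values of $S(x+1)$ and of $S(x)$ gives
$$
g_{x+1}-g_x=T_x-S(x+1)(R_x+T_x),\qquad g_{x-1}-g_x=-T_x+S(x)(R_x+T_x).
$$
Thus $\Delta g_x=s_x(R_x+T_x)$.

The first two rows of the table contribute nothing to $Dg_x$. The moves in the third row change $g_x$ by $T_x$, $R_x$ and $R_x+T_x+1$, respectively. Those in the fourth row change it by $-R_x$, $-T_x$ and $-(R_x+T_x)+1$. Discarding the terms $+1$ and using (2), we obtain
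$$
K\,Dg_x\ge\left(\tfrac12s_x+a|s_x|\right)(R_x+T_x)\ge\tfrac12\Delta g_x,
$$
since $a\ge0$ when $p\le1/2$. $\square$

*Proof of Theorem 3.* Translate $S$ so that pair $0$ reads $01$, and fix an integer $n\ge1$. We use the standard device of testing against the principal Dirichlet eigenfunction of $\Delta$. Set
$$
w_x:=\cos\left(\frac{\pi x}{2n}\right)\mathbf 1_{\{|x|\le n\}},\qquad G:=\sum_x w_xg_x .
$$
Then $G\ge0$, $G(S)\ge g_0(S)\ge1$, and $G=0$ on $\mathcal D_0$.

For $|x|<n$ we have $\Delta w_x=-2\bigl(1-\cos\frac{\pi}{2n}\bigr)w_x$, while for $|x|\ge n$ we have $\Delta w_x\ge0=w_x$. Since $2(1-\cos\theta)\le\theta^2$ and $\pi^2/4<3$, it follows that $\Delta w_x\ge-3w_x/n^2$ for all $x$. Off $\mathcal D_0$ we have $K\ge3$, so Lemma 3 and summation by parts give
$$
DG\ge\frac1{2K}\sum_x w_x\,\Delta g_x=\frac1{2K}\sum_x g_x\,\Delta w_x\ge-\frac{G}{2n^2}.
$$
Iterating this bound for $n^2$ steps of the chain stopped at $\tau$, and then using Bernoulli's inequality, we get
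$$
\mathbb E_S\bigl[G(\xi_{n^2})\mathbf 1_{\{\tau>n^2\}}\bigr]\ge\left(1-\frac1{2n^2}\right)^{n^2}G(S)\ge\frac12. \tag{6}
$$

On the other hand, fewer than $2n$ of the weights are non-zero, and each is at most $1$. By Lemma 3 and (5), every $S'\notin\mathcal D_0$ therefore satisfies
$$
G(S')\le2nf(S')\le n\,\mathbb E_{S'}[\tau].
$$
Inserting this in (6) and applying the Markov property at time $n^2$ yields
$$
\mathbb E_S\bigl[(\tau-n^2)^+\bigr]\ge\frac1{2n}.
$$
Finally, $\sum_{n\ge1}(\tau-n^2)^+\le\tau^{3/2}$, because at most $\tau^{1/2}$ terms are non-zero and each is at most $\tau$. Hence
$$
\mathbb E_S[\tau^{3/2}]\ge\sum_{n\ge1}\frac1{2n}=\infty.\qquad\square
$$
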